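\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\setlist[description]{font=\normalfont}
\setlist[enumerate]{label=(\roman*)}
\def\X{\mathcal X}\def\Y{\mathcal Y}\def\Z{\mathcal Z}\def\cS{\mathcal S}
\def\E{\mathbb E}\def\R{\mathbb R}\def\G{\mathbb G}\def\I{\mathbb I}
\def\vt{\vartheta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Inconsistency of Viterbi training and asymptotic normality of its adjustment for pairwise Markov models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Viterbi training fits a hidden Markov model by alternating decoding with complete-data maximum likelihood. Adjusted Viterbi training adds a correction meant to remove the resulting bias. The existing theory of the correction describes a single step taken from the true parameter. We study the estimators that the two algorithms actually return, for pairwise Markov models of exponential type. In the standard models Viterbi training is inconsistent at every nontrivial parameter, because one step from the truth lowers the entropy rate by a fixed amount. Adjusted Viterbi training, started anywhere in a fixed neighbourhood of the truth, is $\sqrt n$-consistent and asymptotically normal after $O(\log n)$ iterations, provided that a certain matrix $I-B$ has spectral radius less than one. This condition can fail, and the truth can repel the algorithm, but multiplying the step by $B^{-1}$ repairs it whenever $B$ is nonsingular. We prove nonsingularity for almost every Gaussian hidden Markov model in two large classes, and show that the efficiency tends to one as the states separate. We also prove a central limit theorem for unadjusted Viterbi training. The main tool is a functional central limit theorem for the Viterbi path, indexed by the decoding parameter.
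\end{abstract}

\section{Introduction and preliminaries}
\subsection{Introduction}
Let $Z=(X,Y)$ be a Markov chain on a product space $\X\times\Y$, where $\Y$ is finite and only $X$ is observed. Such a chain is called a \emph{pairwise Markov model} (PMM). Hidden Markov models (HMM) and Markov switching models are special cases. The \emph{Viterbi path} is the most likely value of $Y_{0:n}$ given $X_{0:n}$. \emph{Viterbi training} (VT), also called segmental $K$-means or classification EM \cite{JR,CG}, computes this path under the current parameter, refits the model as if the path were the true one, and repeats.

VT has long been regarded as biased \cite{BW,EM}. Lember and Koloydenko \cite{LK07,LK08} therefore proposed \emph{adjusted Viterbi training} (AV), which subtracts from each update the bias it would have if the current parameter were true. The theory of infinite Viterbi paths, barriers and regeneration in \cite{LK08,LK10,LS20,LS21} was developed in good part to justify this correction; see \cite{Cal} for related earlier work. For training, it yields a statement about one step: if the data are decoded with the true parameter, then the update converges, so the truth is an asymptotic fixed point of AV (\cite{KKL,LK08}; the PMM case is discussed in \cite[Sec.~4]{LS21}). However, neither algorithm is started at the truth, and after the first step the decoding parameter depends on the data. To our knowledge it has remained open whether AV converges and whether its output is consistent, and no limit law was available for either algorithm when the states are dependent.

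We address these questions for models whose complete-data likelihood is of exponential type.
\begin{itemize}
\item \emph{VT is inconsistent throughout the standard models.} For every primitive HMM with free transition probabilities and exponential family emissions that are not all equal, a fixed neighbourhood of the truth eventually contains no fixed point of VT. The same holds for stable Gaussian switching autoregressions. The error has a definite sign: the fitted entropy rate is too small (Theorem \ref{th:incons}, Proposition \ref{prop:standard}).
\item \emph{AV is $\sqrt n$-consistent and asymptotically normal} if $I-B$ has spectral radius less than one, where $B$ is the derivative of the limiting update with respect to the parameter generating the data. With the step multiplied by $B^{-1}$, it is enough that $\det B\ne0$ (Theorem \ref{th:AV}). No differentiability in the decoding parameter is needed. Without that factor AV can diverge (Proposition \ref{prop:binary}).
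\item \emph{These conditions hold for large classes of Gaussian HMMs} (Theorem \ref{th:gauss}). One class has no restriction on the noise level, and another has none on the number of states or the dimension. As the states separate, the original AV converges and its efficiency tends to one.
\item \emph{VT is asymptotically normal around a wrong value} (Theorem \ref{th:VT}). This is the counterpart of Pollard's theorem for $k$-means \cite{Pol}. Under a rank condition, its smoothness hypothesis holds for almost every true parameter, even for discrete observations (Theorem \ref{th:generic}).
\end{itemize}
The convergence results are local: the starting point must lie in a neighbourhood of the limit, which does not shrink with $n$. We do not prove that $\det B\neq 0$ for almost every Gaussian HMM outside the classes of Theorem \ref{th:gauss}.

Earlier demonstrations of bias known to us concern mixtures \cite{BW,Lan,SBB}, simulations \cite{LK07,KKL} or a particular solvable HMM \cite{AG}. The link between hard assignment and entropy is familiar for mixtures \cite{Hat,KMN}, and \cite{AG} treats VT as a zero-temperature limit. AV can be viewed as a form of indirect inference \cite{GMR} or iterative bias correction \cite{Kuk}. We take from \cite{LS21} the idea of combining barriers with Markov chain splitting. The use of regeneration for uniform limit theorems goes back to \cite{Lev}.

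Subsections \ref{sub:model} and \ref{sub:alg} define the model and the algorithms. Section \ref{sec:incons} proves inconsistency of VT, and Section \ref{sec:fclt} proves the functional limit theorem. Sections \ref{sec:AV} and \ref{sec:VT} derive from it the limit laws of AV and VT. Section \ref{sec:ex} verifies the hypotheses for concrete models, with one proof deferred to the appendix.

\subsection{Pairwise Markov model}\label{sub:model}
Let $\X$ be a separable metric space with a $\sigma$-finite Borel measure $\mu$, let $\Y=\{1,\dots,K\}$ with $K\ge2$, and put $\Z=\X\times\Y$. The parameter set $\Theta\subset\R^d$ is open and connected. Under $\theta$, the chain $Z=\{Z_k\}_{k\ge0}$ has an arbitrary initial law and the transition density
\begin{equation}\label{model}
q(z|z';\theta)=\I_{\mathcal E}(z',z)\exp\ip{\eta(\theta)}{s(z',z)}
\end{equation}
with respect to $\mu$ times counting measure. Here $\mathcal E\subset\Z^2$ and $s\colon\Z^2\to\R^D$ are measurable, and $\eta\colon\Theta\to\R^D$ is real analytic. Normalizing constants are absorbed in $\eta$. We write
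\[
\bar s(x',x)=1+\max_{i,j}|s((x',i),(x,j))| .
\]
The invariant law of $Z$, when it exists, is denoted by $\pi$.

A path $y_{0:n}$ is \emph{admissible} for $x_{0:n}$ if all pairs $(z_{k-1},z_k)$, $z_k=(x_k,y_k)$, belong to $\mathcal E$. Only admissible paths are considered. The \emph{statistic} of a path is $S(x,y)=\sum_{k=1}^ns(z_{k-1},z_k)$, and its \emph{score} under $\vt$ is $\ip{\eta(\vt)}{S(x,y)}$; the initial density is left out. The Viterbi path $v(x;\vt)$ is the lexicographically first path of maximal score. Throughout, $\theta$ generates the data and $\vt$ is used for decoding. The letters $c,C$ denote positive constants that may change from line to line.

\begin{definition}
A parameter $\vt$ is \emph{regular} if, for every $m$ and $\mu^{m+1}$-almost every $x_{0:m}$, any two paths with the same end states that have equal scores under $\vt$ have equal scores under all parameters.
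\end{definition}
A nonzero analytic function on $\Theta$ vanishes only on a null set. By Fubini's theorem, almost every parameter is regular.

\subsection{Viterbi training and its adjustment}\label{sub:alg}
We assume throughout that the complete-data fit is well behaved.
\begin{description}
\item[(M)] There is an open set $\cS\subset\R^D$ such that for $u\in\cS$ the function $\vt\mapsto\ip{\eta(\vt)}u$ has exactly one critical point $M(u)$. This point is its global maximizer, and the Hessian there is negative definite.
\end{description}
By the implicit function theorem $M$ is analytic. For a Gaussian HMM, $u\in\cS$ means that every allowed transition is used and the fitted covariance matrices are nonsingular. Put
\[
\sigma_n(\vt)=\frac1nS\big(X_{0:n},v(X_{0:n};\vt)\big),\qquad
\Lambda_n(\vt)=\ip{\eta(\vt)}{\sigma_n(\vt)},\qquad
T_n(\vt)=M(\sigma_n(\vt)),
\]
the last being defined when $\sigma_n(\vt)\in\cS$. VT is the iteration $\theta^{(k+1)}=T_n(\theta^{(k)})$. It increases the normalized maximal score $\Lambda_n$, because
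\begin{equation}\label{ascent}
\Lambda_n(\vt)\le\ip{\eta(T_n(\vt))}{\sigma_n(\vt)}\le\Lambda_n(T_n(\vt)).
\end{equation}

Let $\sigma(\theta,\vt)$ be the almost sure limit of $\sigma_n(\vt)$ under $\theta$, which is provided by Theorem \ref{th:fclt}. Put
\[
\Lambda(\theta,\vt)=\ip{\eta(\vt)}{\sigma(\theta,\vt)},\qquad
T(\theta,\vt)=M(\sigma(\theta,\vt)),\qquad
B(\theta)=\partial_1T(\theta,\theta),
\]
where $\partial_1$ is the derivative in the first argument. Given a $d\times d$ matrix function $A$, \emph{AV with gain $A$} is the iteration
\begin{equation}\label{AV}
\theta^{(k+1)}=\theta^{(k)}+A(\theta^{(k)})\big[T_n(\theta^{(k)})-T(\theta^{(k)},\theta^{(k)})\big].
\end{equation}
The algorithm of \cite{LK07,LK08} is the case $A\equiv I$. For any gain, a step requires one Viterbi pass over the data, since $A$ and $T$ do not depend on the data.

\section{Inconsistency of Viterbi training}\label{sec:incons}
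This section needs neither barriers nor an infinite Viterbi path. Suppose that under $\theta$ the chain is positive Harris recurrent and $\E_\pi\bar s(X_0,X_1)<\infty$. The following condition says that a maximized complete-data log-likelihood is minus the entropy rate of the fitted model. It holds in the standard models (Proposition \ref{prop:standard}).
\begin{description}
\item[(H)] There is a continuous function $H$ on $\Theta$ with $H(\theta)=-\E_\pi\ln q(Z_1|Z_0;\theta)$ and the following property. For each compact $\Theta_0\subset\Theta$ there are $\epsilon_n\to0$ such that
\[
|\ip{\eta(M(u))}u+H(M(u))|\le\epsilon_n
\]
whenever $u=S(x_{0:n},y_{0:n})/n\in\cS$ and $M(u)\in\Theta_0$.
\end{description}
Let $G_m(Z_{0:m})\ge0$ be the maximal score under $\theta$ of a path from $Y_0$ to $Y_m$, minus the score of $Y_{0:m}$. Define
\[
\Delta=\sup_{m}\frac1m\E_\pi G_m(Z_{0:m})<\infty .
\]
Thus $\Delta>0$ unless the true path is almost surely optimal between any two of its points.

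\begin{theorem}\label{th:incons}
Let (H) hold.
\begin{enumerate}
\item Almost surely, for every sequence $\vt_n$ with $\liminf_n[\Lambda_n(\vt_n)-\Lambda_n(\theta)]\ge0$, every limit point $\vt'\in\Theta$ of $T_n(\vt_n)$ satisfies
\[
H(\vt')\le H(\theta)-\Delta .
\]
\item If $\Delta>0$, then $\theta$ has a neighbourhood $O$ such that almost surely, for all large $n$, there is no $\vt\in O$ with $T_n(\vt)\in O$. In particular, VT has no fixed point in $O$.
\end{enumerate}
\end{theorem}
Part (i) applies to any $\vt_n\to\theta$, to maximizers of $\Lambda_n$, and by \eqref{ascent} to all iterates of VT started at the truth.

\begin{proof}
Fix $m$ and a residue class modulo $m$. The path $Y_{0:n}$ can be improved simultaneously on all blocks $[k,k+m]\subset[0,n]$ with $k$ in this class. Averaging over the $m$ classes gives
\[
n\Lambda_n(\theta)\ge\sum_{k=1}^n\ln q(Z_k|Z_{k-1};\theta)+\frac1m\sum_{k=0}^{n-m}G_m(Z_{k:k+m}).
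\]
By the ergodic theorem,
\begin{equation}\label{gap}
\liminf_n\Lambda_n(\theta)\ge-H(\theta)+\Delta\quad\text{a.s.}
\end{equation}
If $T_n(\vt)$ lies in a compact set $\Theta_0$, then \eqref{ascent} and (H) give
\begin{equation}\label{ent}
H(T_n(\vt))\le-\Lambda_n(\vt)+\epsilon_n .
\end{equation}
Taking for $\Theta_0$ a compact neighbourhood of $\vt'$ proves (i). Next,
\[
|\Lambda_n(\vt)-\Lambda_n(\theta)|\le|\eta(\vt)-\eta(\theta)|\,\frac1n\sum_{k=1}^n\bar s(X_{k-1},X_k).
\]
Choose a compact neighbourhood $O$ of $\theta$ on which $|\eta-\eta(\theta)|\,\E_\pi\bar s\le\Delta/4$ and $|H-H(\theta)|\le\Delta/4$. If $\vt$ and $T_n(\vt)$ both lie in $O$, then \eqref{ent} gives $\Lambda_n(\theta)\le-H(\theta)+\Delta/2+o(1)$. For large $n$ this contradicts \eqref{gap}.
\end{proof}

\section{The Viterbi path as a function of the parameter}\label{sec:fclt}
We need one condition on the parameter $\theta$ of the data and one on the decoding parameter $\vt$.
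\begin{description}
\item[(A1)] There are a set $\Z_0\subset\Z$, a probability density $\nu$ on $\Z$ and $\alpha,\epsilon_0>0$ such that:
\begin{enumerate}
\item $q(z|z';\theta)\ge2\alpha\nu(z)$ for $z'\in\Z_0$, and $\bar s$ is bounded on $\Z_0\times\{\nu>0\}$;
\item with $\tau=\min\{k\ge1:Z_k\in\Z_0\}$, the function
$z\mapsto\E_z\exp\big(\epsilon_0\sum_{k=1}^\tau\bar s(X_{k-1},X_k)\big)$
is finite on $\Z$ and bounded on $\Z_0$.
\end{enumerate}
\item[(A2)] There are integers $0\le b\le a$, a state $i$ and a set $\X^*\subset\X^{a+1}$ with $P_\pi(X_{0:a}\in\X^*)>0$ and the following property. For all $x\in\X^*$ and all parameters in a fixed neighbourhood of $\vt$, every path $y_{0:a}$ of maximal score among those with its end states has $y_b=i$.
\end{description}
Condition (A1) is an exponential-moment analogue of (R2) and (R3) in \cite{LS21}, and it implies positive Harris recurrence. Condition (A2) says that $\X^*$ consists of \emph{barriers} that survive small changes of the parameter. No compatibility between $\Z_0$ and $\X^*$ is required.

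\begin{theorem}\label{th:fclt}
Let (A1) and (A2) hold at $(\theta_0,\vt_0)$. There are balls $U\ni\theta_0$ and $U'\ni\vt_0$ and a bounded function $\sigma$ on $U\times U'$ such that the following hold for every $\theta\in U$.
\begin{enumerate}
\item Under $\theta$, $\sup_{U'}|\sigma_n-\sigma(\theta,\cdot)|\to0$ a.s. The process $\G_n=\sqrt n\,(\sigma_n-\sigma(\theta,\cdot))$ converges weakly in $\ell^\infty(U')^D$ to a tight centred Gaussian process $\G$.
\item The function $\sigma$ is analytic in its first argument, and its first two derivatives in that argument are bounded on $U\times U'$.
\item If $\vt\in U'$ is regular, then $\sigma$ and $\partial_1\sigma$ are jointly continuous at $(\theta,\vt)$, and
\[
\sup_{|h|\le\delta_n}|\G_n(\vt+h)-\G_n(\vt)|=o_P(1)\quad\text{whenever }\delta_n\to0.
\]
\end{enumerate}
\end{theorem}
We denote the covariance matrix of $\G(\vt)$ by $\Omega(\theta,\vt)$. Statements about suprema are meant in outer probability. The proof uses two facts about an i.i.d.\ sequence $\zeta_k$ and a jointly measurable class $\mathcal F$ indexed by a Euclidean ball.
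\begin{description}
\item[(F1)] If $\mathcal F$ is a VC-subgraph class of index at most $w$ with envelope $F\in L^2$, then it is Donsker, and
$\E\sup_{f}|n^{-1/2}\sum_{k\le n}(f(\zeta_k)-\E f)|\le C\sqrt w\,\|F\|_2$
with a universal $C$ \cite[Th.~2.5.2, 2.6.7, 2.14.1]{VW}.
\item[(F2)] A Donsker class is Glivenko--Cantelli, and the process $(t,f)\mapsto n^{-1/2}\sum_{k\le nt}(f(\zeta_k)-\E f)$, $0\le t\le 1$, is asymptotically tight and asymptotically equicontinuous for $|t-t'|+\|f-f'\|_2$ \cite[Th.~2.12.1]{VW}.
\end{description}

\begin{proof}
\emph{Splitting.} Write $\delta=|\eta(\theta)-\eta(\theta_0)|$. Since $q(\cdot\,;\theta)\le e^{\delta\bar s}q(\cdot\,;\theta_0)$, a change of measure up to time $\tau\wedge n$ shows that (A1)(ii) persists near $\theta_0$, with $\epsilon_0/2$ in place of $\epsilon_0$. By (A1)(i), for $\theta$ near $\theta_0$ the function
\[
r_\theta(z',z)=q(z|z';\theta)-\alpha\I_{\Z_0}(z')\nu(z)
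\]
is nonnegative and has the same zeros as $r_{\theta_0}$. Split the chain in the usual way \cite[Ch.~5]{MT}: at each visit to $\Z_0$, with probability $\alpha$ the next state is drawn from $\nu$ and starts a new \emph{cycle}. The first cycle starts at a finite time. The cycles are i.i.d., and a cycle $z_{0:m}$ has density
\[
\nu(z_0)\prod_{k=1}^mr_\theta(z_{k-1},z_k)\cdot\alpha\I_{\Z_0}(z_m).
\]

Define the \emph{weight} of a cycle as the sum of $\bar s$ over its steps, plus the bound on $\bar s$ in (A1)(i), which accounts for the step to the next cycle. Under $\theta_0$ the weight has a finite exponential moment. Indeed, a cycle consists of a geometric number of excursions from $\Z_0$. Conditionally on the past and on the coin toss, the law of each is at most a constant times that of an ordinary excursion. By (A1)(ii) and Jensen's inequality, their conditional exponential moments of a small enough order are bounded by a constant less than $1/(1-\alpha)$, so the geometric series converges.

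Since $r_{\theta_0}\ge q(\cdot\,;\theta_0)/2$, we have
\begin{equation}\label{LR}
|r_\theta/r_{\theta_0}|\le1+2(e^{\delta\bar s}-1)\le e^{2\delta\bar s}.
\end{equation}
This also holds for complex $\theta$ near $\theta_0$, where $\eta$ is extended holomorphically.

\emph{Decomposition of the Viterbi path.} Group the cycles into batches of $a+1$. The law $\pi$ is the normalized occupation measure of a cycle, so with positive probability a block from $\X^*$ starts in the first cycle of a batch. Such a block lies inside the batch. Cut the sequence of batches after each batch that contains a block from $\X^*$. This gives i.i.d.\ segments $\xi_1,\xi_2,\dots$, whose weights again have an exponential moment. Let $t_k$ be the time of position $b$ in the first such block of the last batch of $\xi_k$.

Let $U'$ be a ball whose closure lies in the neighbourhood in (A2). For $\vt\in U'$, every path of maximal score passes through $i$ at $t_k$ once $\xi_k$ has been observed. The set of maximizers is therefore a product over the intervals between these times. So the Viterbi path on $[t_k,t_{k+1}]$ is the lexicographically first best path from $i$ to $i$. Its statistic $S_\vt(\zeta_k)$ and its length $\ell(\zeta_k)=t_{k+1}-t_k$ are functions of $\zeta_k=(\xi_k,\xi_{k+1})$. Both are bounded by the total weight $N(\zeta_k)$ of the two segments. The sequence $\zeta_k$ is stationary and $1$-dependent; its even terms are i.i.d., and so are its odd terms.

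Let $\rho_\theta$ be the density of the law of $\zeta_1$ under $\theta$ with respect to its law under $\theta_0$, and let $\E_0$ be expectation under $\theta_0$. Fix $\epsilon>0$ with $\E_0e^{4\epsilon N}<\infty$. By \eqref{LR}, $\rho_\theta$ is holomorphic and bounded by $e^{\epsilon N}$ on a complex neighbourhood of $\theta_0$. By Cauchy's estimates there is a real ball $U$ on which
\begin{equation}\label{cauchy}
|\rho_\theta|+|\partial\rho_\theta|+|\partial^2\rho_\theta|\le Ce^{\epsilon N}.
\end{equation}
Hence (ii) holds for
\begin{equation}\label{sigma}
\sigma(\theta,\vt)=\frac{\E_0[\rho_\theta S_\vt]}{\E_0[\rho_\theta\,\ell]} .
\end{equation}

\emph{The Donsker property.} Fix $\theta\in U$ and work under $\theta$. Consider one coordinate of the class $\{S_\vt\I(\ell=m):\vt\in U'\}$. Its values at $k$ given points are determined by the signs of at most $kK^{2m}$ score differences, each of which is a linear form in $\eta(\vt)$. A family of $j$ linear forms on $\R^D$ has at most $(2j+1)^D$ sign patterns. So if the subgraphs shatter $k$ points, then
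\[
2^k\le(2kK^{2m}+1)^D,
\]
which forces $k\le Cm$. By (F1), each of these classes is Donsker. Moreover, the empirical process of $\{S_\vt\I(\ell>m_0)\}$ has expected supremum at most
\[
C\sum_{m>m_0}\sqrt m\,\|N\I(\ell=m)\|_2 ,
\]
for every sample size. This tends to $0$ as $m_0\to\infty$, because $\ell\le N$ and $N$ has an exponential moment. Thus $\{S_\vt\}$ is Donsker, and so is the class of centred functions $g_\vt=S_\vt-\ell\,\sigma(\theta,\vt)$.

\emph{Conclusion.} Let $\kappa_n+1$ be the number of segments completed by time $n$. Then $\kappa_n/n\to1/\E\ell$ a.s., and
\[
\sup_{\vt\in U'}\Big|n\big(\sigma_n(\vt)-\sigma(\theta,\vt)\big)-\sum_{k=1}^{\kappa_n}g_\vt(\zeta_k)\Big|
\le O(1)+C\max_{k\le n+1}N(\zeta_k)=O(\ln n)\quad\text{a.s.}
\]
Apply (F2) separately to even and odd $k$. This gives uniform almost sure convergence and asymptotic tightness. It also allows $\kappa_n$ to be replaced by $\lfloor n/\E\ell\rfloor$ at a uniform cost $o_P(\sqrt n)$. The finite-dimensional laws then converge by the central limit theorem for $1$-dependent sequences, which proves (i).

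If $\vt$ is regular, then for almost every $\zeta_1$ the ordering of the finitely many competing paths, ties included, is constant near $\vt$. So $S_{\vt'}(\zeta_1)=S_\vt(\zeta_1)$ for $\vt'$ close enough to $\vt$. Dominated convergence in \eqref{sigma}, using \eqref{cauchy}, gives the continuity in (iii), and also $\|g_{\vt'}-g_\vt\|_2\to0$. The last assertion now follows from (F2).
\end{proof}

\section{Asymptotics of adjusted Viterbi training}\label{sec:AV}
The maps $T_n$ are piecewise constant, so they are not contractions. The following lemma takes the place of the contraction principle.

\begin{lemma}\label{lem:iter}
Let $\Phi(w+h)=w+Lh+o(|h|)$ as $h\to0$, where $L$ has spectral radius less than one. Let $\Phi_n=\Phi+e_n$ be random maps, defined on a fixed neighbourhood of $w$ with probability tending to one. Suppose that
\[
\sup|e_n|=O_P(n^{-1/2}),\qquad \sup_{|h|\le\delta_n}|e_n(w+h)-e_n(w)|=o_P(n^{-1/2})\quad\text{whenever }\delta_n\to0.
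\]
Then there are a neighbourhood $O$ of $w$ and a constant $C$ such that the iterates of $\Phi_n$ satisfy
\[
\sup_{w'\in O}\ \sup_{k\ge C\ln n}\big|\Phi_n^k(w')-w-(I-L)^{-1}e_n(w)\big|=o_P(n^{-1/2}).
\]
\end{lemma}
\begin{proof}
Choose a norm with $\|L\|<c<1$, and a ball $O$ around $w$ on which $|\Phi(w+h)-w|\le c|h|$. With probability tending to one, $\Phi_n$ maps $O$ into itself. Then $h_k=\Phi_n^k(w')-w$ satisfies $|h_k|\le c^k|h_0|+\sup|e_n|/(1-c)$. Put $k_n=\lceil\ln n/\ln(1/c)\rceil$. Uniformly in $w'$ and $k\ge k_n$ we have $h_k=O_P(n^{-1/2})$, and therefore
\[
h_{k+1}=Lh_k+e_n(w)+o_P(n^{-1/2}).
\]
Subtracting $(I-L)^{-1}e_n(w)$ and iterating gives the claim for $k\ge2k_n$.
\end{proof}

\begin{theorem}\label{th:AV}
Let $\theta$ be regular, let (A1) and (A2) hold at $(\theta,\theta)$, and let $\sigma(\theta,\theta)\in\cS$. Suppose that $A$ is continuous at $\theta$ and that $I-A(\theta)B(\theta)$ has spectral radius less than one. Write $B=B(\theta)$ and $M'=DM(\sigma(\theta,\theta))$. Then there are a neighbourhood $O$ of $\theta$ and a constant $C$ such that the iterates \eqref{AV} satisfy
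\[
\sup_{\theta^{(0)}\in O}\ \sup_{k\ge C\ln n}\big|\sqrt n\,(\theta^{(k)}-\theta)-B^{-1}M'\G_n(\theta)\big|=o_P(1).
\]
In particular, for any starting points in $O$ and any $k_n\ge C\ln n$, both possibly depending on the data,
\[
\sqrt n\,(\theta^{(k_n)}-\theta)\Rightarrow\mathcal N(0,\Gamma(\theta)),\qquad
\Gamma(\theta)=B^{-1}M'\,\Omega(\theta,\theta)\,(B^{-1}M')^\top .
\]
If $\det B(\theta)\ne0$, the conditions on $A$ are satisfied by $A(\vt)=B(\vt)^{-1}$.
\end{theorem}
\begin{proof}
Write \eqref{AV} as $\Phi_n=\Phi+e_n$, where
\[
\Phi(\vt)=\vt-A(\vt)[T(\vt,\vt)-T(\theta,\vt)],\qquad e_n(\vt)=A(\vt)[T_n(\vt)-T(\theta,\vt)].
\]
By Theorem \ref{th:fclt}(iii), near $(\theta,\theta)$ the values of $\sigma$ lie in a compact ball inside $\cS$. So these maps are defined near $\theta$, with probability tending to one.

The two terms in the first bracket have the same decoding parameter. Hence, for $\vt=\theta+h$,
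\[
T(\vt,\vt)-T(\theta,\vt)=\int_0^1\partial_1T(\theta+th,\vt)\,h\,dt=Bh+o(|h|)
\]
by Theorem \ref{th:fclt}(ii) and (iii). Thus $\Phi$ has the form required in Lemma \ref{lem:iter}, with $L=I-A(\theta)B$. By Taylor's formula,
\[
\sqrt n\,e_n(\vt)=A(\vt)\,DM(\sigma(\theta,\vt))\,\G_n(\vt)+O_P(n^{-1/2})
\]
uniformly near $\theta$. The conditions on $e_n$ therefore follow from Theorem \ref{th:fclt}(i) and (iii). The matrix $A(\theta)B=I-L$ is invertible and $(I-L)^{-1}A(\theta)=B^{-1}$, so the lemma gives the expansion. Finally, $B(\cdot)$ is continuous at $\theta$ by Theorem \ref{th:fclt}(iii), and the gain $B(\cdot)^{-1}$ gives $L=0$.
\end{proof}

The limit law does not depend on the gain. An error in computing the correction $T(\vt,\vt)$ can be absorbed in $e_n$, and it changes nothing if it is uniformly $o_P(n^{-1/2})$.

\section{The limit law of Viterbi training}\label{sec:VT}
Let (A1) hold at $\theta$. We call a local maximizer $\vt^*$ of $\Lambda(\theta,\cdot)$ \emph{proper} if (A2) holds at $(\theta,\vt^*)$ and $\sigma(\theta,\vt^*)\in\cS$. We call it \emph{nondegenerate} if, in addition, it is regular and
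\begin{equation}\label{second}
\Lambda(\theta,\vt^*+h)=\Lambda(\theta,\vt^*)-\tfrac12h^\top Qh+o(|h|^2)
\end{equation}
with $Q$ positive definite.

Put $\gamma(\theta,\vt)=D\eta(\vt)^\top\sigma(\theta,\vt)$. The path that is optimal for $\vt$ is a competitor for $\vt'$. Hence, on $U\times U'$,
\begin{equation}\label{sub}
\Lambda(\theta,\vt')\ge\ip{\eta(\vt')}{\sigma(\theta,\vt)}\ge\Lambda(\theta,\vt)+\ip{\gamma(\theta,\vt)}{\vt'-\vt}-C|\vt'-\vt|^2 .
\end{equation}
At a proper local maximizer this gives $\gamma(\theta,\vt^*)=0$, and so $T(\theta,\vt^*)=\vt^*$ by (M). In particular $\vt^*\ne\theta$ whenever Theorem \ref{th:incons}(ii) applies.

\begin{theorem}\label{th:VT}
Let $\vt^*$ be a nondegenerate local maximizer. There are a neighbourhood $O$ of $\vt^*$ and a constant $C$ such that the iterates of VT satisfy
\[
\sup_{\theta^{(0)}\in O}\ \sup_{k\ge C\ln n}\big|\sqrt n\,(\theta^{(k)}-\vt^*)-Q^{-1}D\eta(\vt^*)^\top\G_n(\vt^*)\big|=o_P(1).
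\]
They are therefore asymptotically normal around $\vt^*$, with covariance matrix $Q^{-1}D\eta(\vt^*)^\top\Omega(\theta,\vt^*)D\eta(\vt^*)Q^{-1}$.
\end{theorem}
\begin{proof}
By \eqref{sub}, $\Lambda(\theta,\vt)+C|\vt|^2$ is convex in $\vt$, with subgradient $\gamma(\theta,\vt)+2C\vt$. If finite convex functions converge pointwise to a differentiable function on an open convex set, then their subgradients converge locally uniformly \cite[Th.~24.5]{Roc}. Apply this to $h\mapsto t^{-2}[\Lambda(\theta,\vt^*+th)-\Lambda(\theta,\vt^*)]+C|h|^2$ as $t\to0$. Then \eqref{second} gives
\begin{equation}\label{grad}
\gamma(\theta,\vt^*+h)=-Qh+o(|h|).
\end{equation}
This step does not use definiteness of $Q$.

Let $-J$ be the Hessian of $\ip{\eta(\cdot)}{\sigma(\theta,\vt^*)}$ at $\vt^*$. The first inequality in \eqref{sub} gives $0<Q\le J$. Put $\vt'=T(\theta,\vt)$, so that $D\eta(\vt')^\top\sigma(\theta,\vt)=0$. As $\vt\to\vt^*$, regularity gives $\sigma(\theta,\vt)\to\sigma(\theta,\vt^*)$ and $\vt'\to\vt^*$. Hence
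\[
\gamma(\theta,\vt)=[D\eta(\vt)-D\eta(\vt')]^\top\sigma(\theta,\vt)=(J+o(1))(\vt'-\vt).
\]
Together with \eqref{grad}, this shows that $\Phi=T(\theta,\cdot)$ has derivative $L=I-J^{-1}Q$ at $\vt^*$. The eigenvalues of $L$ lie in $[0,1)$. The conditions of Lemma \ref{lem:iter} on $e_n=T_n-\Phi$ are checked as in Theorem \ref{th:AV}. The result follows because $(I-L)^{-1}=Q^{-1}J$ and $DM(\sigma(\theta,\vt^*))=J^{-1}D\eta(\vt^*)^\top$.
\end{proof}

Hypothesis \eqref{second} is not a routine smoothness condition. For discrete $\X$, the function $\sigma(\theta,\cdot)$ can jump whenever two paths exchange rank, and there are infinitely many pairs of paths. A semiconvex function is twice differentiable almost everywhere, but this says nothing about its maximizers. The next theorem closes the gap by a Sard-type argument, in the spirit of genericity results in convex optimization \cite{DL}.

\begin{theorem}\label{th:generic}
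For Lebesgue-almost every $\theta$ satisfying (A1), every proper local maximizer $\vt^*$ of $\Lambda(\theta,\cdot)$ with $\det\partial_1T(\theta,\vt^*)\ne0$ is nondegenerate.
\end{theorem}
\begin{proof}
We use two standard results \cite{EG}. A finite convex function has a second-order Taylor expansion at almost every point. A Lipschitz map $\R^d\to\R^d$ is differentiable almost everywhere, and it sends both null sets and its set of critical points to null sets. By a countable covering, it suffices to work in one product $U\times U'$ from Theorem \ref{th:fclt}.

\emph{An exceptional set that does not depend on $\theta$.} For a suitable $C$, the function $\psi(\vt)=\ip{\eta(\vt)}{S_\vt}+CN|\vt|^2$ is convex on $U'$ for every value of $\zeta_1$, with subgradient $\psi'(\vt)=D\eta(\vt)^\top S_\vt+2CN\vt$. Put
\[
R_\vt(h)=\psi(\vt+h)-\psi(\vt)-\ip{\psi'(\vt)}h\ge0 .
\]
Consider the countably many weights $w=e^{\epsilon N}$ and $w=\rho_{\theta'}$ with $\theta'\in U$ rational. Each function $\E_0[w\psi]$ is finite and convex. So there is a null set $\mathcal N\subset U'$ outside which $\vt$ is regular and each $\E_0[wR_\vt(h)]$ is a quadratic form in $h$ plus $o(|h|^2)$. For such $\vt$, any $\theta\in U$ and small $h$, \eqref{cauchy} gives
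\[
\big|\E_0[(\rho_\theta-\rho_{\theta'})R_\vt(h)]\big|\le C|\theta-\theta'|\,\E_0[e^{\epsilon N}R_\vt(h)]\le C_\vt|\theta-\theta'|\,|h|^2 .
\]
As rational $\theta'$ tend to $\theta$, the quadratic forms converge and the expansion passes to the limit. By \eqref{sigma}, $\Lambda(\theta,\cdot)$ has a second-order expansion at every $\vt\notin\mathcal N$, for every $\theta\in U$.

\emph{The true parameter is locally a Lipschitz function of the maximizer.} At a proper local maximizer, $\partial_1\gamma=J\,\partial_1T$. So each pair $(\theta,\vt^*)$ in the theorem belongs, for some integer $k$, to the set $\mathcal P_k$ of pairs $(\theta,\vt)$ with two properties: $\vt$ maximizes $\Lambda(\theta,\cdot)$ on the ball of radius $1/k$ around it, which lies in $U'$; and $\|\partial_1\gamma(\theta,\vt)^{-1}\|\le k$. On $\mathcal P_k$ we have $\gamma=0$.

Take $(\theta,\vt),(\theta',\vt')\in\mathcal P_k$ with $t=|\vt-\vt'|<1/(2k)$. For a unit vector $e$, two applications of \eqref{sub} give
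\[
\Lambda(\theta,\vt)\ge\Lambda(\theta,\vt'+te)\ge\Lambda(\theta,\vt)+t\ip{\gamma(\theta,\vt')}e-2Ct^2 .
\]
Hence $|\gamma(\theta,\vt')|\le2Ct$. On the other hand, Taylor's formula at $\theta'$ gives
\[
|\gamma(\theta,\vt')|\ge|\theta-\theta'|/k-C|\theta-\theta'|^2 .
\]
So $|\theta-\theta'|\le4Ck|\vt-\vt'|$ on any part of $\mathcal P_k$ of small enough diameter. Thus $\mathcal P_k$ is a countable union of graphs $\{(\varphi(\vt),\vt):\vt\in\mathcal D\}$, where $\varphi$ extends to a Lipschitz map of $\R^d$.

\emph{Nondegeneracy.} Fix one such graph. Enlarge $\mathcal N$ by a null set so that $\varphi$ is differentiable at every $\vt\in\mathcal D\setminus\mathcal N$ and $\mathcal D$ has outer density one there. At such a point, with $\theta=\varphi(\vt)$, the expansions \eqref{second} and \eqref{grad} hold with some $Q\ge0$. As $\vt'\to\vt$ in $\mathcal D$, Theorem \ref{th:fclt}(iii) gives
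\[
0=\gamma(\varphi(\vt'),\vt')=\big[\partial_1\gamma(\theta,\vt)D\varphi(\vt)-Q\big](\vt'-\vt)+o(|\vt'-\vt|).
\]
At a density point every direction is a limit of directions of $\vt'-\vt$, so $Q=\partial_1\gamma\,D\varphi$. Hence $Q$ is positive definite unless $\det D\varphi(\vt)=0$. The exceptional values of $\theta$ therefore lie in $\varphi(\mathcal N\cup\{\det D\varphi=0\})$, which is a null set.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{Hidden Markov and linear Markov switching models}
Let $q(x,j|x',i)=p_{ij}f_j(x|x')$. The matrix $(p_{ij})$ ranges over all stochastic matrices with a fixed primitive pattern of positive entries. The \emph{standard models} are:
\begin{enumerate}[label=(\alph*)]
\item HMMs in which each $f_j$ ranges freely over a minimal exponential family with open natural parameter space and sufficient statistic $t(x)$, such as the Gaussian, Poisson or categorical family;
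\item Gaussian HMMs with free means and one free common covariance matrix;
\item linear Markov switching models $X_k=F(Y_k)X_{k-1}+\xi_k(Y_k)$ with independent Gaussian noise, where the matrices $F(j)$ and the means and covariance matrices of the noise are free.
\end{enumerate}
They have the form \eqref{model}, with $\mu$ the carrier measure. The coordinates of $s$ are the indicators of the allowed transitions, together with the usual sufficient statistics. Condition (M) holds with the familiar closed-form $M$. We denote the transition coordinates of $u$ by $u_{ij}$ and their marginal sums by $u_{i\cdot}$ and $u_{\cdot j}$. When all transitions are allowed, put $\omega=\max p_{ij}/\min p_{ij}$.

\begin{prop}\label{prop:standard}
The standard models have the following properties.
\begin{enumerate}
\item (A1) holds at every parameter of (a) and (b). It holds in (c) if all transitions are allowed and $\max_j\|F(j)\|_2<1$.
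\item Under the standing assumption of Section \ref{sec:incons}, which follows from (A1), condition (H) holds, and $\Delta>0$ unless $f_1=\dots=f_K$.
\item Let all transitions be allowed. Then (A2) holds at $\vt$ if, for some state $j$, $f_j>\omega^2\max_{i\ne j}f_i$ on a set of positive measure. This is the case for Poisson emissions and for all the Gaussian models whenever the $f_j$ are pairwise distinct. In the Gaussian models every such $\vt$ is regular.
\item Let all transitions be allowed and let $\X$ be finite. Then (A2) holds at $\vt$ if some symbol $x$ satisfies $p_{11}f_1(x)>p_{ij}f_j(x)$ for all $(i,j)\ne(1,1)$.
\end{enumerate}
\end{prop}
Barriers of the kinds in (iii) and (iv) are well known \cite{LK08,LS20,Mer}. We include the arguments because we need them uniformly in the parameter.

\begin{proof}
(i) For an HMM take $\Z_0=\X\times\{1\}$. Choose $j$ with $p_{1j}>0$, and let $\nu$ be the law of $(X_k,Y_k)$ given $Y_k=j$ and $|t(X_k)|\le C$. The return time of $Y$ has an exponential moment, and so has $|t(X_k)|$ in each state. This gives (A1).

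In (c) we have $|X_1|^2\le\lambda|X_0|^2+|\xi_1|^2/(1-\lambda)$ for some $\lambda\in(0,1)$, and $\bar s(x',x)\le C(1+|x'|^2+|x|^2)$. Put $W(z)=\exp(c|x|^2)$. For small $c$ and much smaller $\epsilon_0$, the function $\E_z[e^{\epsilon_0\bar s(X_0,X_1)}W(Z_1)]$ is locally bounded, and it is at most $W(z)$ outside a set $\Z_0=\{|x|\le C\}\times\Y$. The resulting supermartingale gives (A1)(ii). Condition (A1)(i) holds with $\nu$ uniform on $\Z_0$.

(ii) Let $h_i$ be the entropy of the $i$th row of $(p_{ij})$, let $h'_j$ be the entropy of $f_j$ relative to $\mu$, and let $(\pi_i)$ be the stationary vector of $(p_{ij})$. Put $H=\sum_i\pi_i(h_i+h_i')$. The likelihood equations give
\[
\ip{\eta(M(u))}u=-\sum_i\big(u_{i\cdot}h_i+u_{\cdot i}h_i'\big),
\]
with the entropies evaluated at $M(u)$. The fitted transition matrix maps the vector $(u_{i\cdot})$ to $(u_{\cdot i})$. For a path of length $n$, these vectors differ by at most $1/n$ in each coordinate. So both are within $C/n$ of the fitted stationary vector, uniformly for $M(u)$ in a compact set. This proves (H).

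If $f_i\ne f_j$, primitivity gives two paths with the same end states that are in $i$ and $j$, respectively, at some common time. Their score difference is not almost everywhere constant. Otherwise the two conditional densities of $x_{1:m}$ would be proportional, hence equal, forcing $f_i=f_j$. Both paths have positive density jointly with almost every $x_{0:m}$. So with positive probability $Y_{0:m}$ is the worse of the two, and $\Delta>0$.

(iii) Where the inequality holds, changing the current state to $j$ increases the score, whatever the neighbouring states are. Restrict to a subset of positive measure on which $\bar s$ is bounded and the ratio of the two sides is bounded away from one. The inequality then persists near $\vt$, and (A2) holds with $a=2$, $b=1$.

For Poisson emissions take $x$ large. In the Gaussian models, $\ln(f_i/f_j)$ is a nonconstant polynomial for $i\ne j$. Along a generic ray all these polynomials tend to $\pm\infty$, so one state dominates. By the argument in (ii), the score difference of two distinct paths with the same end states is a nonconstant polynomial. This gives regularity.

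(iv) On a run of the symbol $x$, and uniformly near $\vt$, each step other than $1\to1$ loses at least $c$ relative to that step. The path $(y_0,1,\dots,1,y_a)$ loses at most $C$ in total. Take $b>C/c$ and $a=2b$. An optimal path must then visit $1$ in both halves of the run, and between two such visits it stays at $1$.
\end{proof}

\subsection{Gaussian hidden Markov model}
Let $\X=\R^r$, let $f_j$ be the density of $\mathcal N(\mu_j,\Sigma_j)$, and let all transitions be allowed. The parameter consists of $K-1$ transition probabilities from each row, the means, and either separate covariance matrices or a common one. Let $I_c(\theta)$ be the Fisher information per step of the fully observed chain $Z$.

\begin{theorem}\label{th:gauss}\leavevmode
\begin{enumerate}
\item Let $\theta$ vary along a sequence in which $\min_{i\ne j}|\mu_i-\mu_j|\to\infty$, while $(p_{ij})$ converges to a positive matrix and the $\Sigma_j$ converge to positive definite matrices. Then eventually $\sigma(\theta,\theta)\in\cS$, and
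\[
B(\theta)\to I,\qquad\Gamma(\theta)-I_c(\theta)^{-1}\to0 .
\]
Moreover, eventually $\Lambda(\theta,\cdot)$ has a proper local maximizer $\vt^*$, with $\vt^*-\theta\to0$ and $\partial_1T(\theta,\vt^*)\to I$.
\item If the covariance matrix is common and $K\le r+1$, then $\sigma(\theta,\theta)\in\cS$ and $\det B(\theta)\ne0$ for almost every $\theta$.
\item For any $K$ and $r$, and for separate or common covariance matrices, the conclusion of (ii) holds for almost every $\theta$ such that
\begin{equation}\label{sep}
f_j(\mu_j)>\omega^2f_i(\mu_j)\quad\text{for all }i\ne j .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\mathcal B_j(\vt)=\{x:f_j(x)>\omega^2\max_{i\ne j}f_i(x)\}$, computed under $\vt$. An observation in this open set is decoded as $j$. If all $\mathcal B_j(\vt)$ are nonempty, then every transition has positive limiting frequency and the limiting fitted covariance matrices are nonsingular. So $\sigma(\theta,\vt)\in\cS$ for every $\theta$.

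Fix a ball $D_1\subset\mathcal B_1(\vt)$. The times at which $Y_k=1$ and $X_k\in D_1$ cut the process into i.i.d.\ \emph{loops}, on each of which the true and the Viterbi path both run from $1$ to $1$. Let $S^Y$ and $S^V$ be their statistics on a loop, let $\ell$ be its length, and put $g=S^V-\ell\sigma$. A loop has density $\exp\ip{\eta(\theta)}{S^Y}$. The law of large numbers and central limit theorem for renewal rewards, and differentiation of the first formula, give
\begin{equation}\label{loop}
\sigma=\frac{\E S^V}{\E\ell},\qquad
\Omega=\frac{\E[gg^\top]}{\E\ell},\qquad
\partial_1\sigma\,h=\frac{\E[g\,\ip{D\eta(\theta)h}{S^Y}]}{\E\ell}.
\end{equation}

(i) For each member of the sequence, denote its means by $a_j$. Use $\mu_j-a_j$ as coordinates, and replace $x$ by $x-a_j$ in the statistics of state $j$. This is an invertible linear change of $s$. In these coordinates $\eta$, $M$ and the law of $(Y_k,X_k-a_{Y_k})_{k\ge1}$ do not depend on $(a_j)$, and the sequence converges. Let $U$ be a small closed ball around its limit, and let $D_1$ be the unit ball around $a_1$. We may then regard $\ell$, $S^Y$ and
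\[
N^Y=\sum_{k=1}^\ell(1+|X_k-a_{Y_k}|^2)
\]
as fixed random variables, and $N^Y$ has an exponential moment.

For all $\vt\in U$, the set $\mathcal B_j(\vt)$ contains a ball around $a_j$ whose radius tends to infinity. So on each loop, eventually $S^V=S^Y$ for all $\vt\in U$. To obtain a dominating function, compare the scores of the true path and the Viterbi path $V$:
\[
-CN^Y\le\ip{\eta(\vt)}{S^Y}\le\ip{\eta(\vt)}{S^V}\le C\ell-c\sum_{k=1}^\ell|X_k-a_{V_k}|^2 .
\]
Thus $|S^V|\le CN^Y$. The likelihood ratios of a loop on $U$ are at most $e^{\epsilon N^Y}$, where $\epsilon$ is small if $U$ is small. By dominated convergence, the three quantities in \eqref{loop} converge, uniformly on $U\times U$, to their versions with $S^Y$ in place of $S^V$.

In particular $\sigma(\theta,\vt)\to\sigma^Y(\theta)=\E_\pi s(Z_0,Z_1)\in\cS$. Since $M(\sigma^Y(\theta))=\theta$, we get $\partial_1T\to I$ uniformly. Likewise $\Gamma$ approaches the asymptotic covariance matrix $I_c^{-1}$ of the complete-data maximum likelihood estimator. Finally, the continuous function $\Lambda(\theta,\cdot)$ is uniformly close to $\ip{\eta(\cdot)}{\sigma^Y(\theta)}$, whose only maximizer is $\theta$. So a maximizer $\vt^*$ over $U$ is eventually interior and has the stated properties.

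(ii) For almost every $\theta$ the means are affinely independent. Then there is a point $x_0$ such that the vectors $w_j=\mu_j-x_0$ all have the same value of $w_j^\top\Sigma^{-1}w_j$. For $\lambda>0$, let $\theta^\lambda$ have the same transition matrix as $\theta$, means $x_0+\lambda w_j$ and covariance matrix $\lambda\Sigma$. Under $\theta^\lambda$,
\[
\ln f_j(x)=w_j^\top\Sigma^{-1}(x-x_0)+\text{terms not depending on }j .
\]
So all $\theta^\lambda$ produce the same Viterbi paths as $\theta=\theta^1$. By the Cauchy--Schwarz inequality, $x_0+tw_j\in\mathcal B_j(\theta)$ for large $t$, so $\sigma(\cdot,\theta)$ takes its values in $\cS$. Therefore
\[
\det B(\theta^\lambda)=\det\partial_1T(\theta^\lambda,\theta)
\]
is analytic in $\lambda\in(0,\infty)$, by Theorem \ref{th:fclt}(ii).

An invertible affine change of the observations conjugates $B$. One such change turns $\theta^\lambda$ into the model with means $\sqrt\lambda\,w_j$ and covariance matrix $\Sigma$. So by (i) the determinant tends to $1$ as $\lambda\to\infty$, and its zeros are isolated. Another such change turns $\theta^\lambda$ into the model with means $\mu_j$ and covariance matrix $\Sigma/\lambda$. Thus $\det B$ has at most countably many zeros on each ray of covariance matrices, and Fubini's theorem gives (ii).

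Part (iii) is proved in Appendix \ref{app}.
\end{proof}

Combining Theorem \ref{th:gauss} with Proposition \ref{prop:standard} and Theorems \ref{th:AV}, \ref{th:VT} and \ref{th:generic} gives the following.

\begin{cor}
For almost every parameter in the classes (ii) and (iii), AV with gain $B^{-1}$ satisfies the conclusion of Theorem \ref{th:AV}. Next, restrict the transition and covariance matrices to a compact set of positive, respectively positive definite, matrices, and let the means be far enough apart. Then the original AV satisfies the conclusion of Theorem \ref{th:AV} at every such $\theta$. At almost every such $\theta$, VT satisfies the conclusion of Theorem \ref{th:VT} with some $\vt^*\ne\theta$.
\end{cor}

The information in $X$ is at most $I_c$. So Theorem \ref{th:gauss}(i) also shows that the asymptotic efficiency of AV tends to one as the states separate.

\subsection{Discrete $\X$: the original adjustment can diverge}
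Let $\X=\Y=\{+,-\}$. The hidden chain changes sign with unknown probability $p$, and $X_k=Y_k$ with known probability $(1+a)/2$, where $a=0.15$. The update $T_n$ is the frequency of sign changes in the Viterbi path. Let $\mathcal I=(0.445,0.46)$.

\begin{prop}\label{prop:binary}
For every $p\in\mathcal I$ we have $B(p)<0$. Almost surely, for all large $n$, AV with $A\equiv1$ leaves $\mathcal I$ from every starting point in $\mathcal I$ except one.
\end{prop}
\begin{proof}
Under $\vt\in\mathcal I$, a sign change costs $c_1=\ln\frac{1-\vt}{\vt}$ and a disagreement with $x$ costs $c_2=\ln\frac{1+a}{1-a}$. These satisfy $c_1<c_2<2c_1$.

If $x_k=x_{k+1}$, an optimal path agrees with $x$ at both times. Indeed, correcting two disagreements gains at least $2c_2-2c_1$, and correcting a single one adds no sign change. This gives (A2). On a stretch where $x$ alternates, removing an interior run of the path gains at least $2c_1-c_2$. So the path changes sign at most once on such a stretch, and it does so exactly when this is forced or saves a disagreement. Hence $T_n$ is constant on $\mathcal I$. Up to end effects, $nT_n$ counts the occurrences of the words $+(+-)^k-$, $k\ge1$, and of their negatives.

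Put $\lambda=1-2p$, $e=(1,0)^\top$, $R=\operatorname{diag}(1,\lambda)$ and $D_\pm=\frac12\left(\begin{smallmatrix}1&\pm a\\ \pm a&1\end{smallmatrix}\right)$. In the basis $\{1,y\}$ of functions on $\Y$, the matrix $R$ is the transition operator and $D_\pm$ is multiplication by an emission probability. So a word $x_{1:m}$ has stationary probability $e^\top D_{x_1}RD_{x_2}\cdots RD_{x_m}e$. Summing the geometric series gives, for $\vt\in\mathcal I$,
\[
T(p,\vt)=2\sum_{k\ge1}e^\top D_+R\,(D_+RD_-R)^kD_-e
=\frac16+\frac{a^2\lambda\,\big(2-(9-3a^2)\lambda\big)}{6\big(6-(3-a^2)\lambda\big)} .
\]
Call this $\phi(p)$. For $\lambda\in[0.08,0.11]$ the numerator of the last fraction is positive and has positive derivative, and the denominator is positive and decreasing. Hence $B=\phi'\le-c<0$ on $\mathcal I$.

For large $n$ there is a unique $\hat p\in\mathcal I$ with $\phi(\hat p)=T_n$. As long as the iterates stay in $\mathcal I$, AV reads $p^{(k+1)}=p^{(k)}+\phi(\hat p)-\phi(p^{(k)})$. Therefore $|p^{(k+1)}-\hat p|\ge(1+c)|p^{(k)}-\hat p|$.
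\end{proof}

In this model the Viterbi path switches less often when the hidden chain switches more often, so the correction pushes the estimate the wrong way. The fixed point property holds, yet the algorithm moves away from the truth. The gain $1/B$ restores convergence.

\appendix
\section{Proof of Theorem \ref{th:gauss}(iii)}\label{app}
As in part (ii), we move the parameter along an analytic curve on which the decoding does not change.

\emph{The curve.} For $\beta>0$, the function $(p_{ij}f_j(x))^\beta$ is the density of $\mathcal N(\mu_j,\Sigma_j/\beta)$ multiplied by
\[
w_{ij}=(p_{ij}f_j(\mu_j))^\beta\det(2\pi\Sigma_j/\beta)^{1/2}.
\]
Let $\chi$ be the Perron root of $(w_{ij})$ and $(e_i)$ a right Perron vector. Let $\theta_\beta$ have transition probabilities $w_{ij}e_j/(\chi e_i)$, means $\mu_j$ and covariance matrices $\Sigma_j/\beta$. The map $(\beta,\theta)\mapsto\theta_\beta$ is analytic, $\theta_1=\theta$, and $(\theta_\beta)_{\beta'}=\theta_{\beta\beta'}$.

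The score of a path under $\theta_\beta$ is $\beta$ times its score under $\theta$, plus terms depending only on its length and end states. Hence, under \eqref{sep}, $\sigma(\cdot,\theta_\beta)=\sigma(\cdot,\theta)$. This function takes values in $\cS$, because $\mu_j\in\mathcal B_j(\theta)$. Thus $\det B(\theta_\beta)=\det\partial_1T(\theta_\beta,\theta)$ is analytic in $\beta$.

For almost every $\theta$, exactly one simple circuit of the transition graph maximizes the average of $\ln(p_{ij}f_j(\mu_j))$ over its edges. Indeed, the difference of two such averages is analytic in $\theta$, and it diverges when the probability of an edge lying on only one of the circuits tends to zero. For such $\theta$ satisfying \eqref{sep}, we shall prove that
\begin{equation}\label{goal}
\det B(\theta_\beta)\ne0\quad\text{for all large }\beta .
\end{equation}
This suffices. Let $\mathcal N$ be the set of these $\theta$ with $\det B(\theta)=0$. By analyticity and the group property, every curve $\beta\mapsto\theta_\beta$ meets $\mathcal N$ for at most countably many $\beta$. By Fubini's theorem, $\{\theta:\theta_\beta\in\mathcal N\}$ is null for some $\beta$. Since $\theta\mapsto\theta_\beta$ is a diffeomorphism, $\mathcal N$ is null.

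\emph{Loops are short.} Label the states so that $1$ lies on the maximizing circuit. Choose closed balls $D_j\subset\mathcal B_j(\theta)$ centred at $\mu_j$. We use the loops of \eqref{loop}, with data from $\theta_\beta$, as $\beta\to\infty$. Given $Y$, the events $X_k\notin D_{Y_k}$ are independent, and each has probability at most $Ce^{-c\beta}$. The root $\chi$ is at least the geometric mean of $w_{ij}$ along the maximizing circuit. So along any other simple circuit, the product of the transition probabilities is also at most $Ce^{-c\beta}$.

The edges of a loop of length $m$ split into at least $m/K$ simple circuits. Each copy of the maximizing circuit contains a departure from $1$, and every departure from $1$ except the first requires $X_k\notin D_1$. Hence, for large $\beta$,
\begin{equation}\label{short}
P(\ell=m)\le K^m\,(Ce^{-c\beta})^{m/K-1}.
\end{equation}
In particular $\E\ell^2$ stays bounded.

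\emph{Decoding errors are small in every direction.} We claim that
\begin{equation}\label{relative}
\E\ip u{S^V-S^Y}^2\le o(1)\,\E\ip u{S^Y}^2\quad\text{uniformly in }u\in\R^D .
\end{equation}
Below, $y$ and $v$ denote paths from $1$ to $1$. We may assume that $u$ is a unit vector in the linear span of the statistics of all such paths. For $y$ of length $m$, let $p_y(x)$ be the joint density of $(X_{1:m},Y_{1:m})$ at $(x,y)$ given $Y_0=1$. Put
\[
\phi_y(x)=\ip u{S(x,y)},\qquad I_y=\int\phi_y^2\,p_y,\qquad D_y=\prod_{k=1}^mD_{y_k}.
\]

The span is already generated by paths of length at most some $m_1$. For one of them, the quadratic polynomial $\phi_y$ has a coefficient of size at least $c$. Its second moment given $y$ is then at least $c\beta^{-2}$, and $y$ has probability at least $e^{-C\beta}$. So there is a constant $C_1$ such that, for every $m_0\ge m_1$ and large $\beta$,
\[
I_*:=\sum_{y\text{ of length}\le m_0}I_y\ge e^{-C_1\beta}.
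\]
By the Cauchy--Schwarz inequality, loops longer than $m_0$ contribute at most $C\sum_{m>m_0}m^2P(\ell=m)^{1/2}$ to the left side of \eqref{relative}. By \eqref{short} we can fix $m_0$ so large that this is $o(I_*)$.

A polynomial $\phi$ of degree at most two in a Gaussian vector satisfies $\E\phi^4\le81(\E\phi^2)^2$ \cite[Th.~5.10]{Jan}. So, for paths of length at most $m_0$,
\begin{equation}\label{hyper}
\int_{D_y^{\mathsf c}}\phi_y^2\,p_y=o(1)\,I_y .
\end{equation}
Let $V(x)$ be the best path from $1$ to $1$. The short loops contribute at most
\[
2\sum_{y\ne v}\int_{\{V=v\}}(\phi_y^2+\phi_v^2)\,p_y ,
\]
where $y$ and $v$ have the same length, at most $m_0$. We bound this in three parts.
\begin{itemize}
\item On $D_y$ we have $V=y$. So the term with $\phi_y^2$ is $o(I_y)$, by \eqref{hyper}.
\item On $D_v$ we have $p_y\le e^{-c\beta}p_v$, as is seen by changing $y$ into $v$ one state at a time. So this part of the term with $\phi_v^2$ is $o(I_v)$.
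\item On $\{V=v\}\setminus D_v$ we have $p_y\le p_v$, since $v$ is optimal. So this part is $o(I_v)$, by \eqref{hyper}.
\end{itemize}
Thus the left side of \eqref{relative} is $o(I_*)$.

On the event $\{Y_{0:m}=y,\ X_{1:m}\in D_y\}$, the first $m$ steps form a union of complete loops, whose number is determined by $y$ and is at most $m_0$. Therefore $\int_{D_y}\phi_y^2p_y\le m_0^2\,\E\ip u{S^Y}^2$. With \eqref{hyper} this gives $I_*\le C\,\E\ip u{S^Y}^2$, which proves \eqref{relative}.

\emph{Nonsingularity.} Let $h\ne0$ and $u=D\eta(\theta_\beta)h$. Then $\ip u{S^Y}$ is the derivative in direction $h$ of the log-density of a loop. It has mean zero and variance $\varsigma^2=\E\ell\cdot h^\top I_ch>0$. By \eqref{relative},
\[
\ip u\sigma=\E\ip u{S^V-S^Y}/\E\ell=o(\varsigma).
\]
By \eqref{loop}, \eqref{relative} and the bound on $\E\ell^2$,
\[
\E\ell\cdot\ip u{\partial_1\sigma\,h}=\E\big[(\ip u{S^V}-\ell\ip u\sigma)\ip u{S^Y}\big]=(1+o(1))\,\varsigma^2 ,
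\]
uniformly in $h$. So $\partial_1\sigma(\theta_\beta,\theta)$ is injective for large $\beta$.

The values of $\sigma$ lie in the affine space defined by $\sum_{i,j}u_{ij}=1$ and $u_{i\cdot}=u_{\cdot i}$ for all $i$. On its intersection with $\cS$ the fitted model reproduces the statistic, that is, $\sigma^Y(M(u))=u$. Hence $DM$ is injective on the directions of this space, and $B(\theta_\beta)=DM\,\partial_1\sigma$ is nonsingular. This proves \eqref{goal}. \qed

\end{document}
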